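\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\core}{core}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Maximal systems of imprimitivity]{A short proof of the polynomial bound for the number of maximal systems of imprimitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lucchini, Moscatiello and Spiga proved that a subgroup of index $n$ in a finite group lies in $O(n^{3/2})$ maximal subgroups, and hence that a transitive group of degree $n$ has $O(n^{3/2})$ maximal systems of imprimitivity. We give a short proof. Like theirs, it uses the Liebeck--Pyber--Shalev bound for core-free maximal subgroups, but the theory of crowns, the induction and the case analysis are replaced by a dimension count and a divisibility. The same dimension count gives the bound $n-1$ for soluble groups.
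\end{abstract}

\maketitle

\section{Introduction}

In 1961 Wall~\cite{Wall} showed that a finite soluble group $G$ has fewer than $|G|$ maximal subgroups, and conjectured that solubility is not needed. The conjecture is now known to be false, see~\cite[Section~5]{Lubeck}. However, Liebeck, Pyber and Shalev~\cite[Theorem~1.3]{LPS} established the bound $O(|G|^{3/2})$ for all finite groups.

Cameron asked for a version of this bound for permutation groups.

\begin{question}[{Cameron, see~\cite[Question~1.1]{LMS}}]\label{q:1}
In a transitive group of degree $n$, does a point lie in only polynomially many maximal blocks of imprimitivity? If so, what is the optimal bound?
\end{question}

For a subgroup $H$ of a finite group $G$, write $\max(H,G)$ for the number of maximal subgroups $M$ of $G$ with $H\le M$. If $G$ is transitive and $H$ is the stabiliser of a point $\omega$, then the blocks through $\omega$ are the orbits of $\omega$ under the overgroups of $H$, and this correspondence is an isomorphism of lattices. So Question~\ref{q:1} is about bounding $\max(H,G)$ in terms of $|G:H|$, and Wall's problem is the case $H=1$.

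Lucchini, Moscatiello and Spiga~\cite{LMS} obtained a polynomial bound with exponent $3/2$. The purpose of this note is to give a short proof of their theorem. Below, $c$ is the absolute constant of Liebeck, Pyber and Shalev in Theorem~\ref{thm:LPS}.

\begin{thm}\label{thm:general}
Let $H$ be a subgroup of a finite group $G$. Then $\max(H,G)\le 7c\,|G:H|^{3/2}$. Consequently, the number of maximal systems of imprimitivity of a transitive group of degree $n$ is at most $7cn^{3/2}$.
\end{thm}

The other theorem of~\cite{LMS}, on soluble groups, follows from the same set-up.

\begin{thm}\label{thm:soluble}
Let $H$ be a proper subgroup of a finite soluble group $G$. Then $\max(H,G)\le |G:H|-1$. Consequently, the number of maximal systems of imprimitivity of a soluble transitive group of degree $n\ge2$ is at most $n-1$.
\end{thm}

Theorem~\ref{thm:LPS} is the only deep result used here, and it is also used in~\cite{LMS}. It bounds the number of maximal subgroups with a \emph{given} core and a \emph{given} index, so the problem is to control how many cores occur above $H$. In~\cite{LMS} this is done by an inductive reduction to crown-based powers, after which abelian and non-abelian socles are treated separately, the latter by means of Scott's lemma. We count the cores directly. If $n=|G:H|$, then the maximal subgroups of index $m$ containing $H$ have at most $2n/m$ different cores, and they have at most one core unless $m^2$ divides $n$. Summing over $m$ gives Theorem~\ref{thm:general}. The resulting constant $7c$ is also smaller than the constant in~\cite{LMS}, which is about $44c$.

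The closest earlier argument is that of Guralnick and Xu~\cite[Section~2]{GX}. They used the orthogonality of the permutation modules of different maximal subgroups to show that, for $G$ soluble, $\max(H,G)$ is less than the number of double cosets of $H$. This already implies Theorem~\ref{thm:soluble}. Our inequality~\eqref{eq:dim} and our proof of Theorem~\ref{thm:soluble} are adaptations of their method. The factorisation behind Lemma~\ref{lemma:cores} goes back to Ore~\cite{Ore}, and sorting by core and index before applying Theorem~\ref{thm:LPS} is a step in~\cite{LMS}. What we add is the observation that the dimension count, combined with the condition $m^2\mid n$, proves Theorem~\ref{thm:general} for all finite groups.

\section{Preliminaries}

Throughout, $G$ is a finite group, and $\core_G(K)$ is the largest normal subgroup of $G$ contained in the subgroup $K$. We call $K$ \emph{core-free} if $\core_G(K)=1$.

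\subsection{Functions constant on cosets}
Give the space of functions $G\to\mathbb{R}$ the inner product $\langle f_1,f_2\rangle:=\sum_{g\in G}f_1(g)f_2(g)$. For $K\le G$, let $V(K)$ be the subspace of functions that are constant on each right coset of $K$ and have sum zero over $G$. Then
\begin{equation}\label{eq:V}
\dim V(K)=|G:K|-1,\qquad\text{and}\qquad V(K)\subseteq V(L)\iff L\le K.
\end{equation}
Only the forward implication needs comment. The function equal to $|G:K|-1$ on $K$ and to $-1$ elsewhere lies in $V(K)$, and it is constant on $L$ only if $L\le K$.

\begin{lemma}\label{lemma:cores}
Let $M_1$ and $M_2$ be maximal subgroups of $G$ with different cores. Then
\begin{enumerate}
\item\label{part:index} $|G:M_1\cap M_2|=|G:M_1|\,|G:M_2|$;
\item\label{part:orth} $V(M_1)$ is orthogonal to $V(M_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry, we may assume that $C:=\core_G(M_1)$ is not contained in $\core_G(M_2)$. As $C$ is normal, it is not contained in $M_2$. The maximality of $M_2$ gives $G=CM_2$, so $G=M_1M_2$, and \eqref{part:index} follows.

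The non-empty fibres of the map $g\mapsto(M_1g,M_2g)$ are the right cosets of $M_1\cap M_2$. By~\eqref{part:index}, every pair of cosets is therefore attained, exactly $|M_1\cap M_2|$ times. So, if $f_i\in V(M_i)$ and $T_i$ is a right transversal of $M_i$ in $G$, then
\[
\langle f_1,f_2\rangle=|M_1\cap M_2|\Big(\sum_{x\in T_1}f_1(x)\Big)\Big(\sum_{y\in T_2}f_2(y)\Big)=0.\qedhere
\]
\end{proof}

\subsection{Maximal subgroups with a given core}
We quote two published results. The first depends on the classification of the finite simple groups and is used only for Theorem~\ref{thm:general}. We state it in the same form as~\cite{LMS}.

\begin{thm}[{\cite[Theorem~1.4 and the remark following it]{LPS}}]\label{thm:LPS}
There is an absolute constant $c$ such that, for each positive integer $m$, the number of core-free maximal subgroups of index $m$ in any finite group is at most $cm^{3/2}$.
\end{thm}

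The second is classical and is used only for Theorem~\ref{thm:soluble}.

\begin{thm}[{Ore~\cite{Ore}, see~\cite[Theorem~A.16.1]{DH}}]\label{thm:Ore}
In a finite soluble group, any two maximal subgroups with the same core are conjugate.
\end{thm}

\section{Proof of Theorems~\ref{thm:general} and~\ref{thm:soluble}}

The two proofs start from the same inequality. Let $H\le G$ and $n:=|G:H|$. Let $\mathcal{C}$ be the set of cores of the maximal subgroups of $G$ containing $H$. For $C\in\mathcal{C}$, let $\mathcal{M}_C$ consist of the maximal subgroups that contain $H$ and have core $C$, and put
\[
W_C:=\sum_{M\in\mathcal{M}_C}V(M).
\]
The spaces $W_C$ lie in $V(H)$ by~\eqref{eq:V}, and they are pairwise orthogonal by Lemma~\ref{lemma:cores}\eqref{part:orth}. Hence
\begin{equation}\label{eq:dim}
\sum_{C\in\mathcal{C}}\dim W_C\le n-1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
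For a divisor $m$ of $n$, let $k_m$ be the number of $C\in\mathcal{C}$ for which $\mathcal{M}_C$ has a member of index $m$. For each such $C$ we have $m\ge2$ and $\dim W_C\ge m-1\ge m/2$. So~\eqref{eq:dim} gives
\[
k_m\le 2n/m.
\]
If $k_m\ge2$, then Lemma~\ref{lemma:cores}\eqref{part:index} provides a subgroup of index $m^2$ containing $H$, and so $m^2\mid n$. Let $r$ be the largest integer with $r^2\mid n$. As $m^2\mid n$ is equivalent to $m\mid r$, we have
\[
k_m\le 1\quad\text{unless}\quad m\mid r.
\]

If $M\in\mathcal{M}_C$, then $M/C$ is a core-free maximal subgroup of $G/C$ of index $|G:M|$, and this index divides $n$. By Theorem~\ref{thm:LPS}, each $\mathcal{M}_C$ has at most $cm^{3/2}$ members of index $m$. Therefore
\begin{equation}\label{eq:sum}
\max(H,G)\le c\sum_{m\mid n}k_m\,m^{3/2}\le c\sum_{m\mid n}m^{3/2}+2cn\sum_{m\mid r}m^{1/2}.
\end{equation}
Writing $m=n/u$, we see that the first sum on the right is at most $n^{3/2}\sum_{u\ge1}u^{-3/2}\le 3n^{3/2}$. The second has at most $2\sqrt r$ terms, because divisors pair off as $m$ and $r/m$, and each term is at most $\sqrt r$. So it is at most $2r\le2\sqrt n$. Thus
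\[
\max(H,G)\le 3cn^{3/2}+4cn^{3/2}=7cn^{3/2}.
\]
For the statement on permutation groups, take $H$ to be a point stabiliser.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:soluble}]
By~\eqref{eq:dim}, it suffices to show that $|\mathcal{M}_C|\le\dim W_C$ for each $C\in\mathcal{C}$. By Theorem~\ref{thm:Ore}, the members of $\mathcal{M}_C$ are conjugate. They therefore have a common index $m\ge2$, and $|\mathcal{M}_C|\le m$. If $|\mathcal{M}_C|=1$, then $\dim W_C=m-1\ge1$. Otherwise, by~\eqref{eq:V}, $W_C$ contains two different subspaces of dimension $m-1$, and so $\dim W_C\ge m\ge|\mathcal{M}_C|$. For the statement on permutation groups, again take $H$ to be a point stabiliser.
\end{proof}

\begin{remark}
We do not determine the optimal bound in Question~\ref{q:1}, but any improvement of the exponent in Theorem~\ref{thm:LPS} carries over. Suppose that Theorem~\ref{thm:LPS} holds with some $\alpha>1$ in place of $3/2$. Then~\eqref{eq:sum} becomes
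\[
\max(H,G)\le c\sum_{m\mid n}m^{\alpha}+2cn\sum_{m\mid r}m^{\alpha-1}.
\]
The first sum is at most $\zeta(\alpha)n^\alpha$. Since $r$ has $O_\alpha(r^{\alpha-1})$ divisors and $r^2\le n$, the second is $O_\alpha(n^{\alpha-1})$. Hence $\max(H,G)=O_\alpha(cn^{\alpha})$.
\end{remark}

\end{document}
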